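# Rapid mixing and mean-field steady states for open quantum spin systems with large coordination number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Lindblad dynamics with single-site dissipation and pair interactions on an arbitrary weighted graph. The total interaction of each spin is bounded, and each pair term is of order at most $1/z$. We prove that if the mean-field equation has a globally attracting, linearly stable fixed point, then for large $z$ the quantum system has a unique steady state, a spectral gap, and a mixing time logarithmic in the number of spins. Neither weak coupling nor detailed balance is assumed. The steady state and the evolution of product states agree with mean-field theory up to $O(z^{-1/2})$, uniformly in time and volume. We also prove a converse. As an application, the dissipative transverse-field Ising model on $\mathbb Z^d$ is exponentially ergodic at every point of its mean-field paramagnetic phase once the interaction range is large enough.

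## 1. Introduction

Lattices of interacting quantum spins that lose excitations to an environment are basic models of matter out of equilibrium. Their steady states are in general not Gibbs states, and there is rarely a formula for them. Phase diagrams are therefore usually computed by assuming that the state factorises over the sites and finding the stable fixed points of the resulting mean-field equation. This procedure is expected to become exact when the coordination number $z$ is large; see [13, Section 4.5.1] and [15].

The known rigorous justifications let $z\to\infty$ at a fixed time. A statement about the steady state needs the limits in the opposite order. To exchange them one needs a relaxation bound that is uniform in $z$ and in the volume, and the general criteria for such a bound require the interaction to be weak compared with the dissipation. This leaves a basic question open. Does stability of the mean-field equation imply that the quantum system has a unique steady state, reaches it quickly, and is described there by mean-field theory? We show that it does, at any coupling strength.

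Let $\Lambda$ be a set of $N<\infty$ sites, each carrying the space $\mathbb C^q$. We work in the Heisenberg picture, write $\|\cdot\|$ and $\|\cdot\|_1$ for the operator and trace norms, and put $\omega(O)=\operatorname{Tr}(\omega O)$ for a state $\omega$. Let $\mathcal L_x$ be a Lindblad generator acting on the site $x$. For $x\ne y$, let $h_{xy}=h_{yx}$ be a Hermitian operator acting on $x$ and $y$. Define

$$\mathcal L O=\sum_x\mathcal L_xO+i\sum_{\{x,y\}}[h_{xy},O],\qquad P_t=e^{t\mathcal L}.\tag{1.1}$$

Set $J_{xy}=\|h_{xy}\|$ and $J_{xx}=0$. For $z\geq1$, we call (1.1) a *$(q,J,z)$-system* if

$$\|\mathcal L_x\|\le J,\qquad \sum_yJ_{xy}\le J,\qquad J_{xy}\le J/z\qquad\text{for all }x,y.\tag{1.2}$$

This includes all-to-all couplings, lattice models with a large finite range, and nearest-neighbour models in high dimension.

A *profile* is a family $\rho=(\rho_x)_{x\in\Lambda}$ of single-site states, and $\rho^\otimes$ denotes their product. The mean-field equation is

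$$\dot\rho_x=\mathcal L_x^*\rho_x-i[h_x(\rho),\rho_x],\qquad h_x(\rho)=\sum_y\operatorname{Tr}_y(\rho_yh_{xy}).\tag{1.3}$$

Given the other coordinates, each $\rho_x$ solves a time-dependent Lindblad equation, so profiles remain profiles for all times. The linearisation of (1.3) at a stationary profile $\pi$ is

$$\dot u_x=\mathcal L_x^*u_x-i[h_x(\pi),u_x]-i[h_x(u),\pi_x],\tag{1.4}$$

where the $u_x$ are traceless and Hermitian.

We measure relaxation in the oscillator seminorm

$$|||O|||=\sum_x\operatorname{osc}_x(O),\qquad \operatorname{osc}_x(O)=\min\{\|O-O'\|:O'\text{ acts as the identity on }x\}.\tag{1.5}$$

If $O$ acts on $k$ sites, then $|||O|||\le k\|O\|$.

### 1.1. Main results

**Definition 1.1.** Let $K,\lambda>0$, and let $\varepsilon:[0,\infty)\to(0,\infty)$ be non-increasing with $\varepsilon(t)\to0$. A system is *$(K,\lambda,\varepsilon)$-stable* if (1.3) has a stationary profile $\pi$ such that, for all $t\ge0$,

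* **(S1)** every solution of (1.3) satisfies $\max_x\|\rho_x(t)-\pi_x\|_1\le\varepsilon(t)$;
* **(S2)** every solution of (1.4) satisfies $\max_x\|u_x(t)\|_1\le Ke^{-\lambda t}\max_x\|u_x(0)\|_1$.

*Rapid mixing.* Our main result transfers this property to the quantum dynamics, with an arbitrarily small loss in the rate.

**Theorem 1.2.** *For all $q,J,K,\lambda,\varepsilon$ and $\lambda'\in(0,\lambda)$ there are $z_0,M<\infty$ such that every $(K,\lambda,\varepsilon)$-stable $(q,J,z)$-system with $z\ge z_0$ satisfies*

$$|||P_tO|||\le Me^{-\lambda't}|||O|||\qquad\text{for all }O\text{ and }t\ge0.\tag{1.6}$$

The constants depend neither on $N$ nor on the geometry of the interactions.

**Corollary 1.3.** *Every system satisfying (1.6) has a unique stationary state $\nu$. For every state $\omega$,*

$$|\omega(P_tO)-\nu(O)|\le4Me^{-\lambda't}|||O|||,\qquad \|P_t^*\omega-\nu\|_1\le4MNe^{-\lambda't}.\tag{1.7}$$

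*All non-zero eigenvalues of $\mathcal L$ have real part at most $-\lambda'$.*

*Mean-field theory for all times.* The next result identifies the steady state. Its second part is a converse to Theorem 1.2, up to an error that vanishes as $z\to\infty$.

**Theorem 1.4.** *Let a $(q,J,z)$-system satisfy (1.6) for some $M,\lambda'>0$, and put $\Gamma_z=8JM/(\lambda'\sqrt z)$.*

*(a) Every solution of (1.3) satisfies*

$$\sup_{t\ge0}\big|\rho(0)^\otimes(P_tO)-\rho(t)^\otimes(O)\big|\le\Gamma_z|||O|||.$$

*In particular, $|\nu(O)-\pi^\otimes(O)|\le\Gamma_z|||O|||$ for every stationary profile $\pi$.*

*(b) Any two solutions $\rho,\tilde\rho$ of (1.3) satisfy*

$$\max_x\|\rho_x(t)-\tilde\rho_x(t)\|_1\le Me^{-\lambda't}\max_x\|\rho_x(0)-\tilde\rho_x(0)\|_1+2\Gamma_z.$$

*Two spin models.* Let $q=2$ and $\gamma>0$, and let $p$ be a symmetric non-negative kernel with $p_{xx}=0$ and row sums at most one. With $\sigma^1,\sigma^2,\sigma^3$ the Pauli matrices, set

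$$\mathcal L_xO=i\Delta[\sigma_x^3,O]+\gamma\big(\sigma_x^+O\sigma_x^--\tfrac12\{\sigma_x^+\sigma_x^-,O\}\big),\qquad h_{xy}=p_{xy}\sum_{k=1}^3g_k\sigma_x^k\sigma_y^k.$$

* The *dissipative transverse-field Ising model* has $\Delta>0$, $g_1=-g$ and $g_2=g_3=0$. Its mean-field transition [21] is at $g=g_c:=\Delta+\gamma^2/(16\Delta)$.
* The *dissipative XYZ model* [16] has $\Delta=0$.

The *range-$R$ kernel*, on $\mathbb Z^d$ or on a torus of side at least $2R+1$, is uniform on the $z=(2R+1)^d-1$ other sites within sup-distance $R$. On the smallest torus it is the all-to-all kernel.

**Theorem 1.5.** *(a) Fix $d\ge1$. Consider the Ising model with $|g|<g_c$, or the XYZ model with $|g_1-g_2|<\gamma/2$. There are $R_0,M,\lambda'>0$ such that (1.6) holds for the range-$R$ kernel on every torus whenever $R\ge R_0$. For these $R$, the dynamics on $\mathbb Z^d$ has a unique stationary state $\nu$. For local $O$, the first bound in (1.7) holds, and $\nu(O)$ is within $\Gamma_z|||O|||$ of its value in the all-down state.*

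*(b) Consider the Ising model with $g>g_c$, or the XYZ model with $g_3=(g_1+g_2)/2$ and $|g_1-g_2|>\gamma/2$. For any $M,\lambda'>0$, the bound (1.6) fails for the range-$R$ kernel on every torus once $R$ is large.*

*(c) For the Ising model with $|g|<g_c\tanh(\pi\gamma/(8\Delta))$, there are $z_0,M,\lambda'>0$ such that (1.6) holds for every kernel on a finite set with $\max p_{xy}\le1/z_0$. In particular, the model with the nearest-neighbour kernel $p_{xy}=1/(2d)$ on $\mathbb Z^d$ has a unique stationary state for all large $d$.*

**Remark 1.6.** These regimes contain arbitrarily strong interactions. Indeed, $g_c/\gamma$ is unbounded, and $g_3$ and $g_1+g_2$ are unrestricted in (a). Parts (a) and (b) show that $g_c$ is the exact threshold for (1.6) to hold uniformly in large $R$. Part (b) does not assert that there are several steady states.

### 1.2. Role of the assumptions

We do not assume translation invariance, detailed balance, or any bound on the growth of the graph. The states $\pi_x$ may be pure, as they are in Theorem 1.5. Stability is required for spatially inhomogeneous profiles as well as constant ones, and Theorem 1.4(b) shows that this cannot be avoided.

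The proof does use that the dissipation acts on single sites. Couplings of size $z^{-1/2}$, as in spin glasses, are excluded by (1.2). We have not tried to make $z_0$ explicit.

### 1.3. Discussion of related results

Mean-field limits of quantum dynamics on bounded time intervals go back to Spohn [24]. For open systems with infinite-range interactions, Carollo and Lesanovsky [10] bound the mean-square error of collective observables by a multiple of $e^{Ct}/N$. Quantitative propagation of chaos for Lindblad equations is studied in [1, 14], and strongly correlated initial states in [9]. Farhat, Périce and Petrat [12] treat large coordination number for the Bose–Hubbard Hamiltonian. Steady states are known exactly for special all-to-all models [22]. To our knowledge, Theorem 1.4(a), combined with Theorem 1.2, is the first general result of this kind that is uniform in time beyond weak coupling.

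Ergodicity criteria based on oscillator seminorms were brought to quantum lattices by Majewski and Zegarliński [17]. Perturbative uniqueness and stability results include [4, 11, 19], and [19] also shows that rapid mixing can be destroyed by arbitrarily weak local Hamiltonians. For Gibbs samplers, Bakshi, Liu, Moitra and Tang [2] introduced a quantum Dobrushin condition. Bergamaschi [3] and Bertoni and De Palma [5] treat arbitrary interaction graphs at high temperature. Block conditions also cover Gibbs samplers on chains [23]. These works use a small parameter comparing interaction with noise, or the structure of a Gibbs state. Theorem 1.2 uses neither.

Our proof borrows three techniques. The first is to confine local averages near an attracting fixed point and then exploit the contraction there. It was used for classical non-monotone population models by Birkner and Depperschmidt [7] and, at large range, by Birkner, Callegaro, Černý, Gantert and Oswald [6]. The second is to remove correlations by observing a few random sites, due to Montanari [18] and, for quantum states, Brandão and Harrow [8]. The third is a Gronwall estimate for variances, as in [10].

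The classical arguments couple two trajectories and condition on good events, and neither operation is available here. We replace them by an exact equation for the gradient of an observable (Lemma 2.2) and a multiplicative bound on its error terms (Lemma 3.2).

### 1.4. The mean-field equations of the two models

Let $(a_x,b_x,c_x)$ be the Bloch vector of $\rho_x$, let $n_x=1+c_x$, and write $\bar f_x=\sum_yp_{xy}f_y$. For the models of Theorem 1.5, equation (1.3) reads

$$\begin{aligned}\dot a&=2g_2\bar bc-2(\Delta+g_3\bar c)b-\tfrac\gamma2a,\\ \dot b&=2(\Delta+g_3\bar c)a-2g_1\bar ac-\tfrac\gamma2b,\\ \dot n&=2g_1\bar ab-2g_2\bar ba-\gamma n.\end{aligned}\tag{1.8}$$

The all-down profile $a=b=n=0$ is stationary. The following deterministic statement is proved in Section 5.2.

**Proposition 1.7.** *Under the assumptions of Theorem 1.5(a) or (c), the system is $(K,\lambda,\varepsilon)$-stable, with $\pi$ the all-down profile and $\varepsilon(t)=Ke^{-\lambda t}$. The constants $K,\lambda$ are independent of $R$ and the torus in (a), and of the kernel in (c).*

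## 2. Preliminary results and tools

In Sections 2 and 3 we fix a $(K,\lambda,\varepsilon)$-stable $(q,J,z)$-system and a time horizon $T$. Constants $C$ depend only on $q,J,K$. Constants $C_T$ may also depend on $\lambda,\varepsilon,T$. The *weight* of a linear combination is the sum of the absolute values of its coefficients.

### 2.1. Centring the interaction

Let $E_xO=\operatorname{Tr}_x(\pi_xO)\otimes\mathbb 1_x$. These maps are commuting, unital, completely positive projections, and

$$\operatorname{osc}_x(O)\le\|O-E_xO\|\le2\operatorname{osc}_x(O).\tag{2.1}$$

With $\tilde h_{xy}=(1-E_x)(1-E_y)h_{xy}$ we have

$$h_{xy}=\tilde h_{xy}+E_yh_{xy}+E_xh_{xy}-E_xE_yh_{xy},\qquad\|\tilde h_{xy}\|\le4J_{xy}.\tag{2.2}$$

Both (2.1) and (2.2) hold with any profile in place of $\pi$.

Replace $h_{xy}$ by $\tilde h_{xy}$ and $\mathcal L_x$ by $\mathcal L_x+i[h_x(\pi),\cdot\,]$. This changes none of (1.1), (1.3) and (1.4), and (1.2) holds with $4J$ in place of $J$. Until the end of the proof of Theorem 1.2 we may therefore assume that

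$$E_xh_{xy}=E_yh_{xy}=0,\qquad E_x\mathcal L_x=0.\tag{2.3}$$

The last identity expresses the stationarity of $\pi$. We call an operator $D$ on the site $x$ *centred* if $\operatorname{Tr}(\pi_xD)=0$.

**Lemma 2.1.** *If $z$ is large enough, depending on $T$, then $\|e^{t\mathcal L_x}D\|\le4Ke^{-\lambda t}\|D\|$ for all $t\le T$ and all centred Hermitian $D$ on $x$.*

*Proof.* Solve (1.4) with $u_x(0)=\tau$ and $u_y(0)=0$ for $y\ne x$. The maps $e^{t\mathcal L_y^*}$ contract the trace norm, and $\|[h_y(u),\pi_y]\|_1\le2\sum_wJ_{yw}\|u_w\|_1$. Duhamel's formula and Gronwall's lemma give $\sum_y\|u_y(t)\|_1\le e^{2Jt}\|\tau\|_1$. Since $J_{xw}\le J/z$, Duhamel's formula at $x$ then gives

$$\|u_x(t)-e^{t\mathcal L_x^*}\tau\|_1\le z^{-1}e^{2Jt}\|\tau\|_1.$$

By (S2), $\|e^{t\mathcal L_x^*}\tau\|_1\le2Ke^{-\lambda t}\|\tau\|_1$ for $t\le T$ and large $z$. For any single-site state $\rho$, we have $\operatorname{Tr}(\rho\,e^{t\mathcal L_x}D)=\operatorname{Tr}\big(D\,e^{t\mathcal L_x^*}(\rho-\pi_x)\big)$. The claim follows by taking $\tau=\rho-\pi_x$. ∎

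### 2.2. An equation for the gradient

Let $\tau^1,\dots,\tau^{q^2-1}$ be a Hilbert–Schmidt orthonormal basis of the traceless Hermitian matrices. Define

$$e_x^\alpha=\tau_x^\alpha-\operatorname{Tr}(\pi_x\tau^\alpha),\qquad\partial_{x\alpha}O=\operatorname{Tr}_x(\tau_x^\alpha O)\otimes\mathbb 1_x.$$

Then

$$O=E_xO+\sum_\alpha e_x^\alpha\,\partial_{x\alpha}O,\qquad C^{-1}\operatorname{osc}_x(O)\le\sum_\alpha\|\partial_{x\alpha}O\|\le C\operatorname{osc}_x(O).\tag{2.4}$$

We use $i,j$ for pairs $(x,\alpha)$ when they occur as subscripts, and put $\|\nabla O\|=\sum_j\|\partial_jO\|$.

The operator $k_{xy}^\alpha=\partial_{x\alpha}h_{xy}$ acts on the site $y$. It is Hermitian and centred, and its norm is at most $\sqrt q\,J_{xy}$. The *fields* at $x$ are the operators $F_{x\alpha}=\sum_yk_{xy}^\alpha$. They act as the identity on $x$, and by (2.3),

$$H_x:=\sum_yh_{xy}=\sum_\alpha e_x^\alpha F_{x\alpha}.\tag{2.5}$$

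An *insertion located at $x$* is a linear map of one of the following two kinds.

* A *field insertion* is $Y\mapsto F_{x\alpha}BYB'$ or $Y\mapsto BYB'F_{x\alpha}$, where $B,B'$ act on $x$ and have norm at most one.
* A *reset* is $Y\mapsto D\,E_xY$, where $D$ is a centred Hermitian operator on $x$ of norm at most one.

Insertions have norm at most $C$. Note that $E_x$ and $\partial_{x\alpha}$ are combinations, of weight at most $C$, of maps $Y\mapsto BYB'$ with $B,B'$ as above.

**Lemma 2.2.** *There are a real matrix $A$ and linear maps $\mathcal E_{ij}$ such that, for all $O$,*

$$\partial_i\mathcal LO=\mathcal L\partial_iO+\sum_j(A_{ij}+\mathcal E_{ij})\,\partial_jO.\tag{2.6}$$

*With $m_{x\alpha,y\beta}=C(\mathbf 1_{x=y}+J_{xy})$, the following hold.*

*(i) $|A_{ij}|\le m_{ij}$, and $\max_j\sum_i|(e^{tA})_{ij}|\le Ce^{-\lambda t}$.*

*(ii) $\mathcal E_{x\alpha,y\beta}$ is a combination, of weight at most $m_{x\alpha,y\beta}$, of insertions located at $y$. These are field insertions if $x=y$ and resets if $x\ne y$.*

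*Proof.* Write $\mathcal L=\mathcal L^{(x)}+\mathcal L_x+i[H_x,\cdot\,]$, where $\mathcal L^{(x)}$ acts on the other sites. Put $O_\beta=\partial_{x\beta}O$. By (2.4) and (2.5),

$$\begin{aligned}\partial_{x\alpha}\mathcal L^{(x)}O&=\mathcal LO_\alpha-i[H_x,O_\alpha],\\ \partial_{x\alpha}\mathcal L_xO&=\sum_\beta\operatorname{Tr}(\tau^\alpha\mathcal L_xe_x^\beta)\,O_\beta,\\ \partial_{x\alpha}\,i[H_x,O]&=i[F_{x\alpha},E_xO]+\sum_\beta\partial_{x\alpha}\,i[H_x,e_x^\beta O_\beta].\end{aligned}$$

Applying (2.4) first at $x$ and then at each $y$ gives

$$i[F_{x\alpha},E_xO]=\sum_{y\ne x}\sum_\beta i[k_{xy}^\alpha,e_y^\beta]\,\partial_{y\beta}O-\sum_\beta e_x^\beta\,i[F_{x\alpha},O_\beta].$$

Since $\partial_{y\beta}O=E_y\partial_{y\beta}O$, equation (2.6) holds with the following choices, where $y\ne x$:

$$\begin{aligned}A_{x\alpha,x\beta}&=\operatorname{Tr}(\tau^\alpha\mathcal L_xe_x^\beta),\qquad A_{x\alpha,y\beta}=\operatorname{Tr}\big(\pi_y\,i[k_{xy}^\alpha,e_y^\beta]\big),\\ \mathcal E_{x\alpha,x\beta}Y&=-\mathbf 1_{\alpha=\beta}\,i[H_x,Y]+\partial_{x\alpha}\,i[H_x,e_x^\beta Y]-e_x^\beta\,i[F_{x\alpha},Y],\\ \mathcal E_{x\alpha,y\beta}Y&=\big(i[k_{xy}^\alpha,e_y^\beta]-A_{x\alpha,y\beta}\big)E_yY.\end{aligned}$$

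Together with (2.5), these formulas give (ii) and the first part of (i).

Finally, write $u_x=\sum_\alpha u_{x\alpha}\tau^\alpha$, so that $u_{x\alpha}=\operatorname{Tr}(e_x^\alpha u_x)$. In these coordinates (1.4) is $\dot u_j=\sum_iu_iA_{ij}$. The second part of (i) is therefore a restatement of (S2). ∎

The matrix $m$ has row and column sums at most $C$, and $P_t$ contracts the operator norm. Duhamel's formula for (2.6) and Gronwall's lemma thus give the crude bounds

$$|||P_tO|||\le Ce^{Ct}|||O|||,\qquad\max_x\operatorname{osc}_x(P_tO)\le Ce^{Ct}\max_x\operatorname{osc}_x(O).\tag{2.7}$$

### 2.3. Concentration of the fields

We next show that the fields become small from every initial state, however entangled. The following lemma reduces this to states with weak pair correlations. It is a version of the results of [8, 18] and is proved in Section 5.1.

**Lemma 2.3.** *For every state $\omega$ there is a random state $\hat\omega$ such that $|\mathbb E\,\hat\omega(O)-\omega(O)|\le2z^{-1/3}|||O|||$ for all $O$, and such that the quantities $\chi_{xy}=\|\hat\omega_{xy}-\hat\omega_x\otimes\hat\omega_y\|_1$ satisfy*

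$$\sum_{y\ne x}\mathbb E\,\chi_{xy}^2\le Cz^{1/3}\qquad\text{for every }x.$$

*Here subscripts denote marginals.*

Put $\delta(t)=\sqrt q\,J\,\varepsilon(t)$. Fix a smooth function $\varphi:\mathbb R\to[0,1]$ that vanishes on $[-1,1]$ and equals one outside $(-2,2)$.

**Proposition 2.4.** *Let $t\le T$, let $F$ be a field, and let $Q=\varphi(F/\delta(t))$. Then*

$$\|P_tQ\|\le C_Tz^{-1/3},\qquad\sup_{s\le T}\max_y\operatorname{osc}_y(P_sQ)\le C_T/z.$$

*Proof.* Write $1-\varphi$ as a Fourier integral and use $\|e^{iG}-e^{iG'}\|\le\|G-G'\|$ for Hermitian $G,G'$. This shows that $\|\varphi(G)-\varphi(G')\|\le C\|G-G'\|$. If $F=F_{x\alpha}$, then $F-k_{xy}^\alpha$ acts as the identity on $y$, so $\operatorname{osc}_y(Q)\le C_TJ_{xy}$. By (2.7), the second claim follows, and also $|||P_tQ|||\le C_T$.

For the first claim, fix $\omega$ and take $\hat\omega$ from Lemma 2.3. Let $\rho(s)$ solve (1.3) with $\rho_x(0)=\hat\omega_x$, and set

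$$f_{x\alpha}(s)=\rho(s)^\otimes(F_{x\alpha}),\qquad\hat\omega_s=\hat\omega\circ P_s,\qquad V_x(s)=\sum_\alpha\hat\omega_s\big((F_{x\alpha}-f_{x\alpha}(s))^2\big).$$

Since the $k_{xy}^\alpha$ are centred, (S1) gives $|f_{x\alpha}(t)|\le\delta(t)$. Hence $\varphi$ and $\varphi'$ vanish at $f_{x\alpha}(t)/\delta(t)$, and $Q\le C_T(F_{x\alpha}-f_{x\alpha}(t))^2$. By Lemma 2.3,

$$\omega(P_tQ)\le C_T\,\mathbb EV_x(t)+C_Tz^{-1/3}.$$

As $P_tQ\ge0$ and $\omega$ is arbitrary, it suffices to prove

$$\max_x\mathbb EV_x(t)\le C_Tz^{-1/3}\qquad\text{for }t\le T.\tag{2.8}$$

Fix $x,\alpha,t$. For $s\le t$, let $B_y(s)$ be the operator on the site $y$ that solves

$$\dot B_y=-\mathcal L_yB_y-i\Big[\sum_\beta f_{y\beta}(s)e_y^\beta,\,B_y\Big],\qquad B_y(t)=k_{xy}^\alpha.$$

This is the backward equation dual to the equation for $\rho_y$. Therefore $\|B_y(s)\|\le\sqrt q\,J_{xy}$, and $\operatorname{Tr}(\rho_y(s)B_y(s))$ does not depend on $s$.

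Let $G(s)=\sum_yB_y(s)-f_{x\alpha}(t)$. Then $G(t)=F_{x\alpha}-f_{x\alpha}(t)$ and $\hat\omega(G(0))=0$. Expanding the variance gives

$$\hat\omega(G(0)^2)\le C/z+CS_x,\qquad S_x:=\sum_{y\ne w}J_{xy}J_{xw}\chi_{yw}.$$

By the Cauchy–Schwarz inequality and Lemma 2.3,

$$\mathbb ES_x\le\sum_yJ_{xy}\Big(\sum_wJ_{xw}^2\Big)^{1/2}(Cz^{1/3})^{1/2}\le Cz^{-1/3}.$$

By (2.5),

$$\dot G+\mathcal LG=\sum_{y,\beta}i[e_y^\beta,B_y]\,(F_{y\beta}-f_{y\beta}(s)).$$

The Hamiltonian part of $\mathcal L$ obeys the Leibniz rule, so

$$\mathcal L(G^2)-G\,\mathcal LG-(\mathcal LG)\,G=\sum_y\big(\mathcal L_y(B_y^2)-B_y\,\mathcal L_yB_y-(\mathcal L_yB_y)\,B_y\big).$$

The right-hand side has norm at most $C\sum_yJ_{xy}^2\le C/z$. The Cauchy–Schwarz inequality for $\hat\omega_s$ now yields

$$\frac d{ds}\hat\omega_s(G(s)^2)\le C\hat\omega_s(G(s)^2)+C\sum_yJ_{xy}V_y(s)+C/z.$$

Integrating and summing over $\alpha$, we obtain

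$$V_x(t)\le C_T\Big(S_x+z^{-1}+\int_0^t\sum_yJ_{xy}V_y(s)\,ds\Big).$$

Take expectations, maximise over $x$, and apply Gronwall's lemma. This gives (2.8). ∎

## 3. Contraction for large $z$: proof of Theorem 1.2 and Corollary 1.3

Without $\mathcal E$, equation (2.6) would give the theorem at once. The maps $\mathcal E_{ij}$ are not small in norm. We show, however, that in the Dyson series each of them contributes a factor that is small when it acts at a late time. A field insertion is small because the fields have concentrated, and a reset is small because its site has relaxed.

A *word* of length $n$ and duration $t\le T$ is a map

$$\mathcal W=P_{s_1}\mathcal I_1P_{s_2-s_1}\mathcal I_2\cdots\mathcal I_nP_{t-s_n},\qquad0\le s_1\le\dots\le s_n\le t,$$

where the $\mathcal I_k$ are insertions. We call $s_k$ the *time* of $\mathcal I_k$. Norms of maps are induced by the operator norm, so $\|\mathcal W\|\le C^n$.

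In this section, $o(1)$ denotes a quantity that tends to zero as $z\to\infty$ for fixed $n$ and $T$. The convergence is uniform over all words and all systems with the given $q,J,K,\lambda,\varepsilon$.

### 3.1. Bounds on words

**Lemma 3.1.** *If all insertions of $\mathcal W$ are field insertions, then $\|\mathcal W\|\le\prod_{k=1}^n2\delta(s_k)+o(1)$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Write $\mathcal W=\mathcal V\mathcal I_nP_{t-s_n}$, where $\mathcal V$ is a word of length $n-1$ and duration $s_n$. Suppose that $\mathcal I_n$ multiplies by the field $F$ on the left; the other case is symmetric. Then $\mathcal WY=\mathcal V(FY')$ with $\|Y'\|\le\|Y\|$.

Let $Q=\varphi(F/\delta(s_n))$. Since $\|(1-Q)F\|\le2\delta(s_n)$ and $\|F\|\le C$,

$$\|\mathcal W\|\le2\delta(s_n)\|\mathcal V\|+C\sup_{\|Y\|\le1}\|\mathcal V(QY)\|.\tag{3.1}$$

It remains to show that the supremum is $o(1)$.

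Expand each field in $\mathcal V$ into its single-site terms, and use the polarisation identity

$$BYB'=\sum_{\zeta^4=1}\zeta\,B_\zeta YB_\zeta^*,\qquad B_\zeta=\tfrac12(B+\zeta B'^*).$$

This writes $\mathcal V$ as a combination, of weight at most $C^n$, of maps

$$\Phi=P_{t_0}\mathcal C_1P_{t_1}\cdots\mathcal C_lP_{t_l},\qquad l\le2n,\quad t_0+\dots+t_l=s_n.$$

Each $\mathcal C_k$ has the form $Y\mapsto BYB^*$, with $B$ acting on one site and $\|B\|\le1$. All factors of $\Phi$ are completely positive and map $\mathbb 1$ to an operator bounded by $\mathbb 1$.

Let $G\ge0$, and let $B$ act on $y$ with $\|B\|\le1$. Then $E_yG\ge0$ commutes with $B$, so (2.1) gives

$$BGB^*\le E_yG+\|G-E_yG\|\le G+4\operatorname{osc}_y(G).$$

We use this to remove $\mathcal C_l,\dots,\mathcal C_1$ in turn, each time with $G=P_sQ$ for some $s\le T$. Proposition 2.4 yields

$$0\le\Phi(Q)\le P_{s_n}Q+4lC_T/z=o(1).$$

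Finally, $Q^2\le Q$, so the Schwarz inequality for completely positive maps gives

$$\|\Phi(QY)\|\le\|\Phi(Q^2)\|^{1/2}\|\Phi(Y^*Y)\|^{1/2}\le o(1)\|Y\|.\qquad∎$$

Call a word *admissible* if no insertion to the left of a reset is located at the site of that reset.

**Lemma 3.2.** *There is a bounded function $\eta:[0,\infty)\to(0,\infty)$, depending only on $q,J,K,\lambda,\varepsilon$ and tending to zero at infinity, such that every admissible word satisfies*

$$\|\mathcal W\|\le\prod_{k=1}^n\eta(s_k)+o(1).$$

*Proof.* For a constant $C_0$ specified below, put

$$\delta_1(s)=4Ke^{-\lambda s}+C_0\int_0^se^{-\lambda(s-r)}\,2\delta(r)\,dr.$$

We prove that

$$\|\mathcal W\|\le\prod_{\text{field insertions}}2\delta(s_k)\prod_{\text{resets}}\delta_1(s_k)+o(1).\tag{3.2}$$

The lemma then follows with $\eta=2\delta+\delta_1$. We use induction on the number of resets, starting from Lemma 3.1.

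Let the leftmost reset be $Y\mapsto DE_yY$, at time $s$. Define

$$\mathcal R(r)Y=(e^{r\mathcal L_y}D)\,E_yY,\qquad\mathcal H_y=i[H_y,\cdot\,].$$

Then $\mathcal W=\mathcal V\mathcal R(0)\mathcal W'$, where $\mathcal V$ has duration $s$ and contains only field insertions, none of them located at $y$. We will move $\mathcal R$ to the left of $\mathcal V$, using three facts.

First, $\dot{\mathcal R}=\mathcal L_y\mathcal R$, while $\mathcal R\mathcal L_y=0$ by (2.3), and $\mathcal R$ commutes with $\mathcal L^{(y)}$. Hence $[\mathcal L,\mathcal R]=\dot{\mathcal R}+[\mathcal H_y,\mathcal R]$. Differentiating $P_{v-u}\mathcal R(r+u)P_u$ in $u$ gives

$$P_v\mathcal R(r)=\mathcal R(r+v)P_v+\int_0^vP_{v-u}\,[\mathcal H_y,\mathcal R(r+u)]\,P_u\,du.\tag{3.3}$$

Second, by Lemma 2.1, $\|\mathcal R(r)\|\le4Ke^{-\lambda r}$ for $r\le T$ and large $z$. The map $\mathcal R(r)$ commutes with multiplication by the fields at $y$. By (2.5), $[\mathcal H_y,\mathcal R(r)]$ is therefore a combination of field insertions located at $y$, of weight at most $C_0e^{-\lambda r}$. This defines $C_0$, which depends only on $q$ and $K$.

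Third, $\mathcal R(r)$ commutes with a field insertion located at $x\ne y$ up to an error of norm $C/z$. Indeed, only the term $k_{xy}^\alpha$ of the field acts on $y$.

Apply (3.3) to each semigroup factor of $\mathcal V$, from right to left, commuting $\mathcal R$ past the insertions in between. We obtain

$$\mathcal W=\mathcal R(s)\,\mathcal V\mathcal W'+\int_0^s\mathcal V_r\mathcal W'\,dr+o(1),$$

where $\mathcal V_r$ is $\mathcal V$ with the map $[\mathcal H_y,\mathcal R(s-r)]$ inserted at time $r$.

The word $\mathcal V\mathcal W'$ is admissible and has one reset fewer than $\mathcal W$. The map $\mathcal V_r\mathcal W'$ is a combination, of weight at most $C_0e^{-\lambda(s-r)}$, of words in which that reset is replaced by a field insertion at $y$ at time $r$. These words are admissible as well, because admissibility of $\mathcal W$ implies that no reset in $\mathcal W'$ is located at $y$. The times of all other insertions are unchanged. The induction hypothesis now gives (3.2). ∎

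### 3.2. Summing the expansion

*Proof of Theorem 1.2.* By (2.6), the vector $\nabla P_tO=(\partial_jP_tO)_j$ solves a linear equation with generator $\mathcal L+A+\mathcal E$. Here $\mathcal L$ acts on each component, so it commutes with the scalar matrix $A$. With $\mathcal U_t=e^{tA}P_t$, the Dyson series reads

$$\nabla P_TO=\sum_{n\ge0}\ \int_{0\le s_1\le\dots\le s_n\le T}\mathcal U_{s_1}\mathcal E\,\mathcal U_{s_2-s_1}\mathcal E\cdots\mathcal E\,\mathcal U_{T-s_n}\nabla O\ ds.\tag{3.4}$$

Fix $n$, the times, and an index $j$. By Lemma 2.2(ii), the contribution of $\partial_jO$ to the integrand is a combination of words applied to $\partial_jO$. Those belonging to an index sequence $i_0,i_1,j_1,\dots,i_n,j_n$ have total weight at most

$$|(e^{s_1A})_{i_0i_1}|\;m_{i_1j_1}\;|(e^{(s_2-s_1)A})_{j_1i_2}|\cdots m_{i_nj_n}\;|(e^{(T-s_n)A})_{j_nj}|.\tag{3.5}$$

In these words the $k$th insertion is located at the site of $j_k$. It is a reset exactly when $i_k$ and $j_k$ have different sites. By Lemma 2.2(i), the sum of (3.5) over all sequences is at most $C^{n+1}e^{-\lambda T}$.

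We claim that the non-admissible words have total weight $o(1)$. For such a word there are $k<l$ and a site $y$ such that $j_k$ and $j_l$ both have site $y$, while $i_l$ does not. Fix $k$, $l$ and $j_l$, and sum (3.5) from right to left.

The vector $(m_{i_lj_l})_{i_l}$, restricted to sites other than $y$, has all entries at most $C/z$. The matrices $m$ and $(|(e^{tA})_{ij}|)_{ij}$, for $t\le T$, have row sums at most $C_T$. So all entries are still at most $C_T^n/z$ when we reach the index $j_k$. Only $q^2-1$ values of $j_k$ have site $y$, and the remaining factors have bounded column sums. Summing over $j_l$, $k$ and $l$ proves the claim.

By Lemma 3.2, the $n$th term of (3.4) therefore has norm at most

$$\Big(Ce^{-\lambda T}\frac1{n!}\Big(C\int_0^T\eta(s)\,ds\Big)^n+o(1)\Big)\|\nabla O\|.$$

It is also at most $C(CT)^n\|\nabla O\|/n!$, uniformly in $z$. Dominated convergence gives

$$\|\nabla P_TO\|\le\Big(C\exp\Big(-\lambda T+C\int_0^T\eta(s)\,ds\Big)+o(1)\Big)\|\nabla O\|,$$

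where neither $C$ nor $\eta$ depends on $T$.

Since $\eta(s)\to0$, we can fix $T$ so large that the first term in the bracket is at most $\frac12e^{-\lambda'T}$. Then we choose $z_0$ so that the $o(1)$ term is at most $\frac12e^{-\lambda'T}$ for $z\ge z_0$. Thus $\|\nabla P_TO\|\le e^{-\lambda'T}\|\nabla O\|$ for all $O$. Iterating this, and using (2.4) and (2.7) for the remaining time, we obtain (1.6). ∎

*Proof of Corollary 1.3.* Define $E_x$ using any profile. Telescoping and (2.1) give $\|O-\prod_xE_xO\|\le2|||O|||$, and $\prod_xE_xO$ is a scalar. Hence any two states satisfy

$$|\omega(P_tO)-\omega'(P_tO)|\le4Me^{-\lambda't}|||O|||.\tag{3.6}$$

A stationary state exists by compactness, and (3.6) gives uniqueness and the first bound in (1.7). The second follows from $|||O|||\le N\|O\|$. An eigenvector of $\mathcal L$ with non-zero eigenvalue is not a scalar, so its seminorm is positive. Applying (1.6) to it gives the last claim. ∎

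## 4. Long-time behaviour: proof of Theorems 1.4 and 1.5

*Proof of Theorem 1.4.* (a) Fix $s\le t$, put $Y=P_{t-s}O$, and define $E_x$ and $\tilde h_{xy}$ using the profile $\rho(s)$. Order the sites, and let $G_x=\sum_{y>x}\tilde h_{xy}$. By (1.3) and (2.2),

$$\frac d{ds}\,\rho(s)^\otimes(P_{t-s}O)=-i\sum_x\rho(s)^\otimes([G_x,Y]).$$

Since $E_xG_x=0$, the $x$th term does not change if we subtract from $Y$ an operator acting as the identity on $x$. Since $E_y\tilde h_{xy}=0$, the cross terms in $\rho(s)^\otimes(G_x^2)$ vanish. Hence

$$\rho(s)^\otimes(G_x^2)\le16\sum_yJ_{xy}^2\le16J^2/z.$$

By the Cauchy–Schwarz inequality, the $x$th term is at most $8Jz^{-1/2}\operatorname{osc}_x(Y)$ in absolute value. Summing over $x$, using (1.6), and integrating over $s$ gives the first claim. The second follows by taking $\rho\equiv\pi$ and letting $t\to\infty$.

(b) Changing one tensor factor at a time shows that

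$$|\rho^\otimes(Y)-\tilde\rho^\otimes(Y)|\le\sum_x\|\rho_x-\tilde\rho_x\|_1\operatorname{osc}_x(Y)$$

for any two profiles. Apply this to the initial profiles and $Y=P_tO$, where $O$ acts on one site and $\|O\|\le1$. Then use (1.6), and part (a) for both solutions. ∎

*Proof of Theorem 1.5.* The finite-volume claims in (a) and (c) follow from Proposition 1.7 and Theorem 1.2.

For $\mathbb Z^d$ we use the following consequence of the Lieb–Robinson bound of [20]. For a bounded finite-range generator, the evolutions of a local observable on growing tori converge in norm at each fixed time. The limit defines the infinite-volume semigroup on the quasi-local algebra. Consequently (3.6), and Theorem 1.4(a) with $\rho\equiv\pi$, hold on $\mathbb Z^d$ for local $O$. Any weak-* limit point of the time averages of a state is stationary. The claims on $\mathbb Z^d$ follow as before.

For (b), we exhibit a second constant stationary profile of (1.8). For the Ising model, let $r=g_c/g<1$ and take

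$$c=-r,\qquad a^2=2\Delta(1-r)/g,\qquad b=-\gamma a/(4\Delta).$$

For the XYZ model, let $r=\gamma/(2|g_1-g_2|)<1$ and take

$$c=-r,\qquad a^2=r(1-r),\qquad b=\operatorname{sgn}(g_1-g_2)\,a.$$

In both cases $a^2+b^2+c^2=2r-r^2\le1$, so this is a state. Its distance from the all-down state is at least $1-r$. If (1.6) held, Theorem 1.4(b) with $t\to\infty$ would give $1-r\le2\Gamma_z$, which is false for large $R$. ∎

## 5. Auxiliary results

### 5.1. Proof of Lemma 2.3

Fix an informationally complete measurement on $\mathbb C^q$ with finitely many outcomes. Let $(\xi_x)_{x\in\Lambda}$ be the outcomes when it is performed at every site in the state $\omega$.

Independently, choose $r$ uniformly in $[0,z^{-1/3}]$, and let $U$ contain each site independently with probability $r$. Define $\hat\omega$ as the state of $\Lambda\setminus U$ conditioned on the outcomes $\xi_U$, tensored with the maximally mixed state on $U$.

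Averaging over $\xi_U$ gives $\omega\circ\prod_{x\in U}E_x'$, where $E_x'$ is the normalised partial trace. By (2.1) and telescoping, its value at $O$ differs from $\omega(O)$ by at most $2\sum_{x\in U}\operatorname{osc}_x(O)$. This proves the first claim.

If $x$ or $y$ lies in $U$, then $\chi_{xy}=0$. Otherwise, informational completeness bounds $\chi_{xy}$ by a constant times the total variation distance between the conditional law of $(\xi_x,\xi_y)$ given $\xi_U$ and the product of its marginals. Write $\mathsf H$ and $\mathsf I$ for Shannon entropy and mutual information, computed with $U$ fixed. Pinsker's inequality gives

$$\mathbb E[\chi_{xy}^2\mid r]\le C\,\mathbb E\big[\mathsf I(\xi_x;\xi_y\mid\xi_{U\setminus\{x,y\}})\bigm|r\big].$$

The function $\psi_x(r)=\mathbb E[\mathsf H(\xi_x\mid\xi_{U\setminus\{x\}})\mid r]$ is a polynomial with values in $[0,C]$ for $r\in[0,1]$. Differentiating with respect to the inclusion probability of each site gives

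$$-\psi_x'(r)=\sum_{y\ne x}\mathbb E\big[\mathsf I(\xi_x;\xi_y\mid\xi_{U\setminus\{x,y\}})\bigm|r\big].$$

Averaging over $r$, we obtain $\sum_{y\ne x}\mathbb E\chi_{xy}^2\le Cz^{1/3}\psi_x(0)\le Cz^{1/3}$. ∎

### 5.2. Proof of Proposition 1.7

In this subsection constants may depend on the model parameters and, for the range-$R$ kernel, on $d$.

We treat (1.8) and its linearisation together. In the linearised system the third component decouples and decays like $e^{-\gamma t}$. The pair $(a,b)$ solves the first two equations of (1.8) with $c\equiv-1$. In that case we *define* $n=(a^2+b^2)/2$, which then satisfies the third equation of (1.8). Thus, in both cases, (1.8) holds together with

$$|c|\le1,\qquad a^2+b^2\le2n.$$

Put $n_0=\max_xn_x(0)$. It suffices to show that, for some $\lambda\in(0,\gamma/2)$,

$$\max_x\big(|g_1\bar a_x(t)|+|g_2\bar b_x(t)|\big)\le C\sqrt{n_0}\,e^{-\lambda t}.\tag{5.1}$$

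Indeed, (1.8) shows that $\ell=(a_x^2+b_x^2)^{1/2}$ satisfies

$$\dot\ell\le-\tfrac\gamma2\ell+2(|g_1\bar a_x|+|g_2\bar b_x|),$$

so $\ell(t)\le C\sqrt{n_0}\,e^{-\lambda t}$. In the linear case this gives (S2). In the nonlinear case $n_0\le2$, and the third equation also gives $n_x(t)\le Ce^{-\lambda t}$. This is (S1).

*The range-$R$ kernel.* Fix a site $v$ and $\theta\in(0,1]$, and let

$$w_x=e^{-\theta\operatorname{dist}(x,v)/R},\qquad\langle f\rangle=\sum_xw_xf_x.$$

If $p_{xy}>0$, then $|w_x-w_y|\le2\theta\min(w_x,w_y)$. Hence, for real $f$ and $k$,

$$|\langle f\bar k\rangle-\langle\bar fk\rangle|\le\theta\langle f^2+k^2\rangle,\qquad|\langle f\bar k\rangle|\le(\tfrac12+\theta)\langle f^2+k^2\rangle.\tag{5.2}$$

We claim that, for a small fixed $\theta$ and some $\lambda\in(0,\gamma/2)$,

$$\langle n(t)\rangle\le Ce^{-2\lambda t}\langle n(0)\rangle.\tag{5.3}$$

This implies (5.1), because $\langle n(0)\rangle\le CR^dn_0$ and

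$$\bar a_v^2+\bar b_v^2\le2\sum_xp_{vx}n_x\le CR^{-d}\langle n\rangle.$$

For the XYZ model, (1.8) and (5.2) give

$$\frac d{dt}\langle n\rangle\le\big(2|g_1-g_2|-\gamma+C\theta\big)\langle n\rangle,$$

which proves (5.3).

For the Ising model, $\dot a=-2\Delta b-\gamma a/2$ and $\dot n=-2g\bar ab-\gamma n$. Put $\kappa=\gamma^2/(16\Delta)$, so that $|g|<\Delta+\kappa$, and define

$$\Psi=\Delta\langle n\rangle-\tfrac g2\langle a\bar a\rangle+\kappa\langle a^2\rangle.$$

By (5.2), $\kappa-|g|/2\ge(\kappa-\Delta)/2$ and $a^2\le2n$, we have

$$\big(\min(\Delta,\kappa)-C\theta\big)\langle n\rangle\le\Psi\le C\langle n\rangle.$$

Again by (5.2), the derivative of $\langle a\bar a\rangle$ differs from $2\langle\dot a\,\bar a\rangle$ by at most $C\theta\langle n\rangle$. The terms $\langle\bar ab\rangle$ in $\dot\Psi$ therefore cancel, leaving

$$\dot\Psi\le-\gamma\Delta\langle n\rangle+\gamma\big(\tfrac{|g|}2-\kappa\big)\langle a^2\rangle-\tfrac{\gamma^2}4\langle ab\rangle+C\theta\langle n\rangle.$$

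Since $|g|-\kappa<\Delta$, we can choose $\mu\in(0,1)$ with $|g|-2\kappa+\kappa/\mu\le\mu\Delta$. Using

$$\tfrac{\gamma^2}4|ab|\le\tfrac\gamma2\big(\mu\Delta b^2+\kappa a^2/\mu\big),$$

we find

$$\dot\Psi\le-\gamma\Delta\langle n\rangle+\tfrac\gamma2\mu\Delta\langle a^2+b^2\rangle+C\theta\langle n\rangle\le-\big(\gamma\Delta(1-\mu)-C\theta\big)\langle n\rangle.$$

For small $\theta$ this gives (5.3).

*Arbitrary kernels.* For the Ising model, variation of constants in the first two equations of (1.8) gives

$$|a_x(t)|\le\sqrt{2n_0}\,e^{-\gamma t/2}+2|g|\int_0^te^{-\gamma s/2}|\sin2\Delta s|\,\max_y|a_y(t-s)|\,ds.$$

Summing over half-periods of the sine,

$$2\int_0^\infty e^{-\gamma s/2}|\sin2\Delta s|\,ds=\frac1{g_c}\coth\frac{\pi\gamma}{8\Delta}.$$

Under the assumption of Theorem 1.5(c), there is thus $\lambda\in(0,\gamma/2)$ with

$$2|g|\int_0^\infty e^{(\lambda-\gamma/2)s}|\sin2\Delta s|\,ds<1.$$

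It follows that $\sup_te^{\lambda t}\max_x|a_x(t)|\le C\sqrt{n_0}$. Since $g_2=0$, this proves (5.1). ∎

## 6. Open questions

* For $g>g_c$, $d\ge2$ and large $R$, does the dissipative Ising model on $\mathbb Z^d$ have two stationary states? Theorem 1.5(b) only excludes relaxation that is uniform in $R$.
* How does the range needed in Theorem 1.5(a) grow as $g\uparrow g_c$?
* Can the error in Theorem 1.4(a) be improved to $O(1/z)$ for observables acting on a fixed number of sites?
* Does Theorem 1.2 extend to jump operators acting on two sites? The error terms in (2.6) are then no longer of the two kinds used here.
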